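\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathfrak{B}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the stability theorem\\ for random discrete structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In 2011, Samotij proved a general theorem that carries stability results of extremal combinatorics over to sparse random sets, with an exponentially small error probability and with a count of the forbidden configurations. His proof uses induction, multiple exposure and the deletion method; later approaches go through hypergraph containers or dense models. We give a short, self-contained proof of the full theorem that needs only the inequalities of Chernoff and Cauchy--Schwarz. The new ingredient is an elementary construction of containers for an arbitrary decreasing family of sets, in which each fingerprint is found by minimising a single expression. It also yields a very short proof of the hypergraph container theorem.
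\end{abstract}

\section{Introduction}

Many theorems of extremal combinatorics say that every large subset of some finite set contains a configuration of a given kind. Those of Tur\'an and Szemer\'edi are the standard examples. Such a theorem often has a companion \emph{stability theorem}, which says that a set of nearly extremal size can avoid the configuration only by resembling one of a few explicit constructions.

It is natural to ask which of these statements survive when the ground set $V$ is replaced by its random subset $V_q$, in which each element is kept independently with probability $q$. General answers, known as \emph{transference theorems}, were found by Conlon and Gowers~\cite{CoGo} and by Schacht~\cite{Sc}. Samotij~\cite{Sa} then extended Schacht's method to stability statements. The best known consequence of his theorem is the following random version of the Erd\H{o}s--Simonovits stability theorem, which Conlon and Gowers had obtained for strictly $2$-balanced graphs with a weaker probability bound. As usual, $m_2(F)$ is the maximum of $(e(F')-1)/(v(F')-2)$ over the subgraphs $F' \subseteq F$ with at least three vertices.

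\begin{thm}[\cite{CoGo,Sa}]
  \label{thm:Gnp}
  Let $F$ be a graph with maximum degree at least two, let $r = \chi(F)-1$, and let $\delta > 0$. There are $C, \eps > 0$ such that for $q \geq Cn^{-1/m_2(F)}$, with probability $1 - \exp(-\Omega(n^2q))$, each $F$-free graph $G \subseteq G(n,q)$ with $e(G) \geq (1-1/r-\eps)\binom{n}{2}q$ has an $r$-partite subgraph with at least $e(G) - \delta n^2 q$ edges.
\end{thm}

The general theorem behind this result, \cite[Theorem~3.4]{Sa}, concerns a $k$-uniform hypergraph that satisfies a second moment condition on its degrees. Its original proof is an induction on the number of vertices of an edge that lie in the random set. Each step of the induction exposes the random set in many rounds and uses the deletion method of R\"odl and Ruci\'nski.

Two other routes are now available. The first is the container method of Balogh, Morris and Samotij~\cite{BaMoSa} and Saxton and Thomason~\cite{SaTh}, which goes back to Kleitman and Winston~\cite{KlWi}. Short proofs of container theorems were given by Bernshteyn, Delcourt, Towsner and Tserunyan~\cite{BeDeToTs}, by Nenadov and Pham~\cite{NePh}, and by Campos and Samotij~\cite{CaSa}. Nenadov~\cite{Ne1} used the deletion method to prove a probabilistic variant under a second moment condition. The second route is through dense model theorems, recently proved in great generality by Allen, B\"ottcher, Lada and Mergoni Cecchelli~\cite{AlBoLaMe} and simplified by Nenadov~\cite{Ne2}. These give more precise counts than we need, at the price of longer arguments.

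The shortest derivation of the full theorem that we can assemble from the literature starts from \cite[Theorem~B]{CaSa}, a container lemma for arbitrary hypergraphs. One applies it to the sets that span few edges, and continues with Janson's lower tail inequality and a union bound. That lemma is in turn proved by analysing an algorithm driven by occupancy probabilities in the hard-core model, together with an inequality \cite[Proposition~2.2]{CaSa} that converts expected occupancy into a lower bound on a probability.

In this paper, we keep the union bound and replace everything before it by one extremal choice and two short computations of expectations. Samotij's theorem is restated as Theorem~\ref{thm:main} below, and its complete proof occupies Sections~\ref{sec:proof-lemma} and~\ref{sec:proofs}.

\subsection{New results}

\subsubsection{Containers}

For a hypergraph $H$ on $V$, a vertex $v$, and a set $T \subseteq V$, let
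\[
\deg(v,T) = |\{ e \in H \colon v \in e \text{ and } e \setminus \{v\} \subseteq T \}|.
\]
On the way to Theorem~\ref{thm:main}, we prove the following form of the container theorem. The sets $S$ are called \emph{fingerprints} and the sets $U_S$ \emph{containers}.

\begin{thm}
  \label{thm:containers}
  Let $H$ be a $k$-uniform hypergraph on a finite set $V$ with at least one edge. Suppose that $K > 0$ and $p \in (0,1/2]$ satisfy
  \begin{equation}
    \label{eq:second-moment}
    \Ex\left[ \sum_{v \in V} \deg^2(v,V_p) \right] \leq K p^{2k-2} \frac{|H|^2}{|V|}.
  \end{equation}
  Then for every $\eps > 0$, there are a family $\cS \subseteq \cP(V)$ and sets $U_S \subseteq V$, one for each $S \in \cS$, such that:
  \begin{enumerate}[(i)]
  \item every $W \subseteq V$ with $|H[W]| < \frac{\eps}{2} p^k |H|$ satisfies $S \subseteq W \subseteq U_S$ for some $S \in \cS$;
  \item $|S| \leq 8K\eps^{-2} p|V|$ for every $S \in \cS$;
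  \item $|H[U_S]| < \eps |H|$ for every $S \in \cS$.
  \end{enumerate}
\end{thm}

The customary hypothesis, that for each $\ell \in \{1,\ldots,k\}$ every $\ell$ vertices lie together in at most $cp^{\ell-1}|H|/|V|$ edges, implies~\eqref{eq:second-moment} with $K = k2^{k-1}c$.

\subsubsection{The method}

Let $\F$ be the family of sets that still need a container. The smallest container that can serve all members of $\F$ containing a given set $S$ is their union $U(S)$. We choose $S$ to minimise $|U(S)| + \lambda|S|$, for a suitable $\lambda$. Then $S$ is small, and adding $m$ further elements to $S$ can shrink $U(S)$ by at most $\lambda m$. Consequently, almost all of a sparse random sample of $U(S)$ fits inside a single member of $\F$. If the members of $\F$ span few edges, then so does $U(S)$. We discard the sets that contain $S$ and repeat. The construction itself never looks at the hypergraph.

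To our knowledge, this argument is new, but several of its parts have precedents. The statement of our key lemma, Lemma~\ref{lemma:main}, is closest to \cite[Theorem~B]{CaSa}, which also treats arbitrary decreasing families and describes a container through its random subsets. Choosing an extremal set $S$, removing the members of a family that contain it, and repeating is the scheme of the spread approximations of Kupavskii and Zakharov~\cite{KuZa}. They measure $S$ by the number of these members, whereas we use the size of their union. Fingerprints are chosen extremally in~\cite{BeDeToTs} as well, and extending a partial solution until few elements restrict it much further is a familiar idea in property testing~\cite{AlKr}. The identity in~\eqref{eq:sampling} is a binomial form of the sampling lemma of G\"artner and Welzl~\cite{GaWe}; a similar count of pivotal elements appears in the work of Ortega~\cite{Or}. The use of Cauchy--Schwarz with~\eqref{eq:second-moment} is in the spirit of~\cite{Sc}, and the final union bound is the standard one from~\cite{BaMoSa,SaTh}.

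\subsection{Notation}

We identify a hypergraph $H$ with its set of edges, so that $|H|$ is the number of edges, and write $H[U]$ for the set of edges contained in $U \subseteq V(H)$. The power set of $V$ is $\cP(V)$. A family $\D \subseteq \cP(V)$ is \emph{decreasing} if it contains all subsets of each of its members. For a nonempty decreasing family $\D$ and a set $T \subseteq V$, let
\[
\dist(T,\D) = \min\{ |R| \colon R \subseteq T \text{ and } T \setminus R \in \D \}.
\]
As in~\cite{Sa}, the symbols $\bH$, $\bp$ and $\bB$ stand for sequences $(H_n)$, $(p_n)$ and $(\B_n)$. Logarithms are natural.

\subsection{Outline}

Section~\ref{sec:preliminaries} records the one result that we quote. Section~\ref{sec:main} contains the statements of Theorem~\ref{thm:main} and of the key lemma. We prove the lemma in Section~\ref{sec:proof-lemma} and deduce Theorems~\ref{thm:containers} and~\ref{thm:main} in Section~\ref{sec:proofs}.

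\section{Preliminaries}
\label{sec:preliminaries}

We use the following bound on the upper tail of the binomial distribution, see \cite[Theorem~2.1]{JaLuRu}.

\begin{lemma}[Chernoff's inequality]
  \label{lemma:Chernoff}
  If $X$ is a binomial random variable and $t > 0$, then
  \[
  P(X \geq \Ex X + t) \leq \exp\left( - \frac{t^2}{2(\Ex X + t/3)} \right).
  \]
\end{lemma}

\section{Main results}
\label{sec:main}

We work in the setting of~\cite{Sa,Sc}, where the vertices of $H_n$ form the ground set and its edges are the forbidden configurations. In Theorem~\ref{thm:Gnp}, for instance, $V(H_n) = E(K_n)$, the edges of $H_n$ are the copies of $F$, and $\B_n$ consists of the complete $r$-partite graphs. The first hypothesis is a robust form of the deterministic stability theorem.

\begin{dfn}[\cite{AlBaMoSa,Sa}]
  \label{dfn:stable}
  Let $\alpha > 0$ and let $\B_n \subseteq \cP(V(H_n))$ for each $n$. A sequence $\bH$ of $k$-uniform hypergraphs is \emph{$(\alpha,\bB)$-stable} if for each $\delta > 0$ there is an $\eps > 0$ such that, for all large $n$, every $U \subseteq V(H_n)$ has at least one of the following properties:
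  \[
  |H_n[U]| \geq \eps|H_n|, \qquad |U| < (\alpha-\eps)|V(H_n)|, \qquad |U \setminus B| \leq \delta|V(H_n)| \text{ for some } B \in \B_n.
  \]
\end{dfn}

The second hypothesis limits how sparse the random set may be. Write $\deg_i(v,T)$ for the number of edges that contain $v$ and at least $i$ elements of $T \setminus \{v\}$. In a $k$-uniform hypergraph, $\deg_{k-1}(v,T) = \deg(v,T)$.

\begin{dfn}[\cite{Sc}]
  \label{dfn:bounded}
  Let $K > 0$ and let $\bp$ be a sequence of probabilities. A sequence $\bH$ of $k$-uniform hypergraphs is \emph{$(K,\bp)$-bounded} if, for all large $n$, all $i \in \{0,\ldots,k-1\}$, and all $q \in [p_n,1]$,
  \[
  \Ex\left[ \sum_{v \in V(H_n)} \deg_i^2(v, V(H_n)_q) \right] \leq Kq^{2i}\frac{|H_n|^2}{|V(H_n)|}.
  \]
\end{dfn}

We can now state the transference theorem.

\begin{thm}
  \label{thm:main}
  Suppose that a sequence $\bH$ of $k$-uniform hypergraphs is $(\alpha,\bB)$-stable and $(K,\bp)$-bounded, and that $p_n^k|H_n| > 0$ for all large $n$. For each $\delta > 0$, there are $\xi, b, C, N > 0$ such that, whenever $n \geq N$ and $Cp_n \leq q \leq 1$, the following holds with probability at least $1 - \exp(-bq|V(H_n)|)$. If $W \subseteq V(H_n)_q$ satisfies
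  \begin{equation}
    \label{eq:W}
    |W| \geq (\alpha-\xi)q|V(H_n)| \quad\text{and}\quad |W \setminus B| \geq \delta q|V(H_n)| \text{ for all } B \in \B_n,
  \end{equation}
  then $|H_n[W]| \geq \xi q^k|H_n| > 0$.
\end{thm}

\begin{remark}
  In \cite[Theorem~3.4]{Sa}, the same conclusion is reached under the further assumptions that $p_n^k|H_n| \to \infty$ and $|\B_n| = \exp(o(p_n|V(H_n)|))$. As is usual in container arguments, the size of $\B_n$ plays no role for us. We also use only the case $i = k-1$ of Definition~\ref{dfn:bounded}. The applications in~\cite{Sa}, including Theorem~\ref{thm:Gnp}, follow by checking the hypotheses as is done there.
\end{remark}

Both Theorem~\ref{thm:containers} and Theorem~\ref{thm:main} rest on the following statement about set systems.

\begin{lemma}
  \label{lemma:main}
  Let $V$ be a finite set, let $\D \subseteq \cP(V)$ be a nonempty decreasing family, let $p \in (0,1/2]$, and let $\eta > 0$. There are a family $\cS \subseteq \cP(V)$ and sets $U_S \subseteq V$, one for each $S \in \cS$, such that:
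  \begin{enumerate}[(a)]
  \item every $W \in \D$ satisfies $S \subseteq W \subseteq U_S$ for some $S \in \cS$;
  \item $|S| \leq 2p|V|/\eta$ for every $S \in \cS$;
  \item $\Ex\big[\dist((U_S)_p, \D)\big] \leq \eta p|V|$ for every $S \in \cS$.
  \end{enumerate}
\end{lemma}

\section{Proof of Lemma~\ref{lemma:main}}
\label{sec:proof-lemma}

Let $\lambda = \eta/(2p)$. We first construct one fingerprint and one container from an arbitrary nonempty family $\F \subseteq \D$, which need not be decreasing, and then repeat the construction until all of $\D$ is covered.

\subsection{Choosing a fingerprint}

Call a set $X \subseteq V$ \emph{extendable} if it is contained in a member of $\F$, and let
\[
U(X) = \bigcup \{ W \in \F \colon X \subseteq W \} = \{ v \in V \colon X \cup \{v\} \text{ is extendable} \}.
\]
The empty set is extendable. Choose an extendable set $S$ that minimises
\[
|U(S)| + \lambda|S|
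\]
and put $U = U(S)$. Comparing $S$ with the empty set gives $\lambda|S| \leq |V|$, which is the bound in~(b). If $S \cup Y$ is extendable, then $U(S \cup Y) \subseteq U$, and comparing $S$ with $S \cup Y$ gives
\begin{equation}
  \label{eq:few-lost}
  |U \setminus U(S \cup Y)| \leq \lambda|Y|.
\end{equation}

\subsection{Sampling from the container}

For $T \subseteq U$, let $f(T)$ be the largest size of a set $Y \subseteq T$ for which $S \cup Y$ is extendable. Let
\[
Z(T) = \{ v \in U \colon f(T \cup \{v\}) = f(T \setminus \{v\}) \}.
\]

\begin{claim}
  \label{claim:Z}
  Every $T \subseteq U$ satisfies $\dist(T,\D) \leq |Z(T) \cap T|$ and $|Z(T) \setminus T| \leq \lambda|T|$.
\end{claim}

\begin{proof}
  Fix a set $Y \subseteq T$ of size $f(T)$ with $S \cup Y$ extendable. Since $\D$ is decreasing and $\F \subseteq \D$, we have $Y \in \D$. Deleting an element of $T \setminus Y$ from $T$ does not change $f(T)$, so $T \setminus Y \subseteq Z(T)$. This proves the first inequality. If $v \in U(S \cup Y) \setminus T$, then $S \cup Y \cup \{v\}$ is extendable, so $f(T \cup \{v\}) > f(T)$ and $v \notin Z(T)$. Hence $Z(T) \setminus T \subseteq U \setminus U(S \cup Y)$, and the second inequality follows from~\eqref{eq:few-lost}.
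\end{proof}

Now let $T = U_p$. For each $v \in U$, the event $v \in Z(T)$ is determined by $T \setminus \{v\}$ and is therefore independent of the event $v \in T$. Thus $\Ex|Z(T) \cap T| = p\,\Ex|Z(T)|$ and $\Ex|Z(T) \setminus T| = (1-p)\,\Ex|Z(T)|$. By Claim~\ref{claim:Z},
\begin{equation}
  \label{eq:sampling}
  \Ex[\dist(T,\D)] \leq \Ex|Z(T) \cap T| = \frac{p}{1-p}\,\Ex|Z(T) \setminus T| \leq 2p \cdot \lambda p|U| \leq \eta p|V|,
\end{equation}
which is the bound in~(c).

\subsection{Covering the family}

Start with $\F = \D$ and $\cS = \emptyset$. While $\F$ is nonempty, choose $S$ and $U$ as above, add $S$ to $\cS$, set $U_S = U$, and remove from $\F$ all members that contain $S$. Each removed set $W$ satisfies $S \subseteq W \subseteq U_S$. At least one set is removed, because $S$ was extendable. Afterwards $S$ is no longer extendable, so it is never chosen again and $U_S$ is well defined. The process ends with $\F = \emptyset$, which gives~(a). \qed

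\section{Proofs of the new results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:containers}]
  Apply Lemma~\ref{lemma:main} with
  \[
  \D = \left\{ W \subseteq V \colon |H[W]| < \frac{\eps}{2}p^k|H| \right\} \quad\text{and}\quad \eta = \frac{\eps^2}{4K}.
  \]
  This gives (i) and (ii). To prove (iii), fix $S \in \cS$, let $T = (U_S)_p$, and let $R \subseteq T$ be a smallest set with $T \setminus R \in \D$. An edge of $H[T]$ either lies in $T \setminus R$ or meets $R$, so
  \begin{equation}
    \label{eq:edges}
    |H[T]| < \frac{\eps}{2}p^k|H| + \sum_{v \in R} \deg(v,T).
  \end{equation}
  Since $\deg(v,T)$ is independent of the event $v \in T$, and $T$ has the same distribution as $U_S \cap V_p$,
  \[
  \Ex\left[ \sum_{v \in T} \deg^2(v,T) \right] \leq p\,\Ex\left[ \sum_{v \in V} \deg^2(v,V_p) \right] \leq Kp^{2k-1}\frac{|H|^2}{|V|}.
  \]
  Moreover, $\Ex|R| \leq \eta p|V|$ by~(c). The Cauchy--Schwarz inequality now gives
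  \[
  \Ex\left[ \sum_{v \in R} \deg(v,T) \right] \leq \left( \Ex|R| \cdot \Ex\left[ \sum_{v \in T} \deg^2(v,T) \right] \right)^{1/2} \leq \sqrt{\eta K}\,p^k|H| = \frac{\eps}{2}p^k|H|.
  \]
  Taking expectations in~\eqref{eq:edges}, we obtain $p^k|H[U_S]| < \eps p^k|H|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\eps$ be given by Definition~\ref{dfn:stable} for $\delta/2$. Decreasing $\eps$ and increasing $K$ preserves the hypotheses, so we may assume that $\eps \leq \min\{\delta,1\}$ and $K \geq 1$. Let $b = \eps^2/96$, choose $\theta \in (0,\eps/4]$ with $\theta\log(e/\theta) \leq b$, and set
  \[
  C = \frac{8K}{\eps^2\theta} \quad\text{and}\quad \xi = \frac{\eps}{2C^k}.
  \]
  Take $N$ so large that, for $n \geq N$, we have $p_n^k|H_n| > 0$ and the conditions in Definitions~\ref{dfn:stable} and~\ref{dfn:bounded} hold. Fix $n \geq N$ and $q \in [Cp_n,1]$, and write $H = H_n$ and $V = V(H_n)$. Note that $\xi q^k|H| > 0$.

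  Let $p = q/C$. Then $0 < p_n \leq p \leq 1/2$, so~\eqref{eq:second-moment} holds and Theorem~\ref{thm:containers} supplies a family $\cS$ and containers $U_S$. By the choice of $C$ and $\xi$, each fingerprint has at most $\theta q|V|$ elements, and (i) applies to every $W$ with $|H[W]| < \xi q^k|H|$. By (iii) and stability, for each $S \in \cS$, either $|U_S| < (\alpha-\eps)|V|$, in which case we let $A_S = U_S$, or else we can fix a $B \in \B_n$ with $|U_S \setminus B| \leq \delta|V|/2$ and let $A_S = U_S \setminus B$.

  Suppose that some $W \subseteq V_q$ satisfies~\eqref{eq:W} and $|H[W]| < \xi q^k|H|$. Take $S \in \cS$ with $S \subseteq W \subseteq U_S$. In the first case, $|W \cap A_S| = |W| \geq (\alpha - \eps/2)q|V|$, and in the second, $|W \cap A_S| = |W \setminus B| \geq \delta q|V|$. In both cases, $|W \cap A_S| \geq q|A_S| + \eps q|V|/2$. Since $|S| \leq \eps q|V|/4$, it follows that
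  \begin{equation}
    \label{eq:events}
    S \subseteq V_q \quad\text{and}\quad |V_q \cap (A_S \setminus S)| \geq q|A_S| + \frac{\eps}{4}q|V|.
  \end{equation}

  For a fixed $S$, the two events in~\eqref{eq:events} are independent. The first has probability $q^{|S|}$. By Lemma~\ref{lemma:Chernoff} with $t = \eps q|V|/4$, the second has probability at most $\exp(-t^2/(3q|V|)) = \exp(-2bq|V|)$. Finally,
  \[
  \sum_{S \in \cS} q^{|S|} \leq \theta^{-\theta q|V|} \sum_{S \subseteq V} (\theta q)^{|S|} = \theta^{-\theta q|V|}(1+\theta q)^{|V|} \leq \left(\frac{e}{\theta}\right)^{\theta q|V|} \leq \exp(bq|V|).
  \]
  By the union bound over $\cS$, such a set $W$ exists with probability at most $\exp(-bq|V|)$.
\end{proof}

\end{document}
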